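\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}

\begin{document}

\title{Exponential decay for stochastic $p$-Laplace equations\\ with a fixed transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p>2$, a time-homogeneous transport noise on $\T^d$ $(d\ge2)$ turns the algebraic decay of the $p$-Laplace equation into exponential decay, in mean square and almost surely. The noise may have finitely many modes and arbitrarily small intensity. A lower bound of the same form shows that the exponential rate of every nonzero solution is comparable to the intensity.
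\end{abstract}

\textbf{Keywords:} $p$-Laplace equation, transport noise, exponential decay, negative regularity mixing

\textbf{MSC (2020):} 60H15, 60H50, 35K92

\section{Introduction}

Let $p>2$, $d\ge 2$ and $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$. This paper studies the decay of mean-zero solutions on $\T^d=\R^d/\Z^d$ to the Stratonovich equation
\begin{equation}\label{spde}
du=\Delta_pu\,dt+\nabla u\circ dW,\qquad u(0)=u_0\in L^2 .
\end{equation}
The divergence free noise $W$, described in Section \ref{sec:noise}, is determined by an intensity $\kappa>0$ and by real Fourier coefficients $\theta=\{\theta_k\}_{k\in\Z^d\setminus\{0\}}$. These do not depend on time and satisfy
\begin{equation}\label{H}
\theta_k=\theta_l\ \text{ if } |k|=|l|,\qquad \sum_k\theta_k^2=1,\qquad \|\theta\|_{h^1}^2:=\sum_k|k|^2\theta_k^2<\infty .
\end{equation}
For instance, $\theta$ may be supported on the $2d$ lattice vectors of length one. The noise does not appear in the energy identity
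\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(\tau)\|_{L^p}^p\,d\tau=\|u_0\|_{L^2}^2 ,
\end{equation}
from which Poincar\'e's inequality gives, $\P$-a.s.,
\begin{equation}\label{algebraic}
\|u(t)\|_{L^2}\le\frac{\|u_0\|_{L^2}}{\big(1+(p-2)(2\pi)^p\,t\,\|u_0\|_{L^2}^{p-2}\big)^{1/(p-2)}} .
\end{equation}
Without noise the order $t^{-1/(p-2)}$ is exact, because the diffusion degenerates as $u$ becomes small. We ask what the true order is when the noise is present, and begin with what is known.

For linear diffusion, the flows that enhance dissipation were characterized by Constantin et al.\ \cite{CKRZ}, and dissipation times were related to mixing rates in \cite{FI,CZDE}. Random velocity fields and transport noises were treated in \cite{BBPS,GY,FGL,LTZ}. Bedrossian, Flynn and Punshon-Smith \cite{BFP} proved that many random flows contract a negative Sobolev norm in mean square with no loss of derivatives; see also \cite{CZDG,DD}. Agresti, Cooperman and Flynn \cite{ACF} deduced enhanced dissipation from this property. They represent the Laplacian by Brownian translations, a device that is not available for $\Delta_p$. For lower bounds in the linear case we refer to \cite{Stacy} and the references therein.

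For the $p$-Laplacian, Feng, Hu and Xu \cite{FHX} estimated a nonlinear dissipation time through the mixing rate of a deterministic flow. Equation \eqref{spde} was studied by Dong, Luo and Tang \cite{DLT}. Given $2<p<2d/(d-2)$ and $R,\mu>0$, they found a noise, of large intensity and spread over many modes, such that
\begin{equation}\label{DLT}
\|u(t)\|_{L^2(\Omega;L^2)}\le\frac{\|u_0\|_{L^2}}{\big(1+(p-2)\mu t\|u_0\|_{L^2}^{p-2}\big)^{1/(p-2)}}\qquad\text{for } t\ge1,\ \|u_0\|_{L^2}\le R .
\end{equation}
They also proved a pathwise estimate, for a noise whose coefficients are changed after each unit of time. Recently Zhang, Wu and Wu \cite{ZWW} observed that this second construction yields exponential decay, and extended both results to variable exponents $p(x)$. They keep the upper restriction on $p$ and the dependence of the noise on $R$. Their exponential estimates use a noise that moves to ever higher frequencies as $t\to\infty$. To our knowledge, no decay faster than $t^{-1/(p-2)}$ has been proved for a time-homogeneous noise.

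Our first theorem shows that every noise satisfying \eqref{H} gives exponential decay, with no restriction on $p$, $\kappa$ or $u_0$.

\begin{theorem}\label{thm:average}
Let $d\ge2$, $p>2$, and let $\theta$ satisfy \eqref{H}. There is $\gamma=\gamma(d,p,\theta)>0$ such that, for all $\kappa>0$, $u_0\in L^2$ and $t\ge0$,
\begin{equation}\label{main}
\|u(t)\|_{L^2(\Omega;L^2)}\le\frac{\|u_0\|_{L^2}}{\big(1+\kappa^{-1}(e^{\gamma\kappa t}-1)\|u_0\|_{L^2}^{p-2}\big)^{1/(p-2)}} .
\end{equation}
\end{theorem}

For $t\ge1$ we have $e^{\gamma\kappa t}-1\ge t(e^{\gamma\kappa}-1)$. Hence \eqref{DLT} holds for all $p>2$ with $R=\infty$, for any fixed $\theta$ and an intensity of order $\log\mu$ as $\mu\to\infty$. The same noise gives pathwise decay.

\begin{theorem}\label{thm:pathwise}
In the setting of Theorem \ref{thm:average}, let $m\ge2$ and $0<\lambda<\frac{2\gamma}{m(p-2)}$. For each $\kappa>0$ and $u_0\in L^2$ there is a random variable $K\ge0$ such that, $\P$-a.s.,
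\[
\|u(t)\|_{L^2}\le K\,\kappa^{1/(p-2)}e^{-\lambda\kappa t}\qquad\text{for all } t\ge1/\kappa .
\]
Moreover, $\E K^m$ is bounded by a constant depending only on $p,\gamma,m,\lambda$.
\end{theorem}

Any prescribed rate and moment order can therefore be reached by increasing $\kappa$ alone. The third theorem shows that the dependence on $t$ and $\kappa$ in these results is the correct one. Put
\begin{equation}\label{Gamma}
\Gamma=4\pi^2d\,p(p-1)\|\theta\|_{h^1}^2,\qquad \Lambda(f)=\|\nabla f\|_{L^p}^p\big/\|f\|_{L^2}^p .
\end{equation}

\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:average}, if $0\ne u_0\in W^{1,p}$, then
\begin{equation}\label{lower}
\E\|u(t)\|_{L^2}^{2-p}\le\|u_0\|_{L^2}^{2-p}+(p-2)\Lambda(u_0)\,\frac{e^{\Gamma\kappa t}-1}{\Gamma\kappa},\qquad t\ge0 .
\end{equation}
For every $0\neq u_0\in L^2$, $\P$-a.s.,
\begin{equation}\label{rates}
-\frac{\Gamma\kappa}{p-2}\le\liminf_{t\to\infty}\frac{\log\|u(t)\|_{L^2}}t\le\limsup_{t\to\infty}\frac{\log\|u(t)\|_{L^2}}t\le-\frac{\gamma\kappa}{p-2}.
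\end{equation}
\end{theorem}

By Jensen's inequality, \eqref{lower} bounds $\|u(t)\|_{L^2(\Omega;L^2)}$ from below by an expression of the form \eqref{main}. In particular, for fixed $\theta$, an intensity of order $\log\mu$ is also necessary for \eqref{DLT}. If $\Delta_p$ is replaced by $\nu\Delta_p$, the theorems apply to $\nu^{1/(p-2)}u$. They show that the exponents in \eqref{rates} do not depend on $\nu$, and that a fixed nonzero datum in $W^{1,p}$ loses half of its mean energy in a time of exact order $|\log\nu|$ as $\nu\to0$. We do not claim that $\gamma$ and $\Gamma$ are optimal, and we treat neither variable exponents nor coefficients with $\|\theta\|_{h^1}=\infty$.

The proof of Theorem \ref{thm:average} distinguishes time intervals of large and of small dissipation, as in \cite{CKRZ,FI,FHX,DLT}. We write Duhamel's formula with the stochastic flow in place of the heat semigroup, and we use a mixing estimate of the type found in \cite{BFP}. The new point is to measure mixing in a space $L^q(\Omega;H^{-s,q})$ that lies on the interpolation line between $L^2(\Omega;L^2)$ and $L^{p'}(\Omega;W^{-1,p'})$, where $p'=p/(p-1)$. In this norm the nonlinear term is controlled by the dissipated energy without any Sobolev embedding, so no upper bound on $p$ arises. The exponents also match in such a way that the resulting recursion does not see the amplitude of the solution. This is what gives a fixed exponential rate although the diffusion degenerates. Theorem \ref{thm:lower} combines a splitting scheme with the known monotonicity of $\Lambda$ along the deterministic equation \cite{BB}.

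Section \ref{sec:prelim} contains the interpolation inequalities and the deterministic lemma. Section \ref{sec:noise} describes the noise and derives the mild formulation. Theorems \ref{thm:average}, \ref{thm:pathwise} and \ref{thm:lower} are proved in Sections \ref{sec:average}, \ref{sec:pathwise} and \ref{sec:lower}. The appendix proves the linear mixing estimate.

\section{Preliminaries}\label{sec:prelim}

All scalar function spaces on $\T^d$ consist of mean-zero elements, and $\<\cdot,\cdot\>$ denotes the $L^2$ product and the dualities extending it. For $a\in\R$ and $1<q<\infty$, the space $H^{a,q}$ has norm $\|(-\Delta)^{a/2}f\|_{L^q}$, and $H^a=H^{a,2}$. We give $W^{1,p}$ the norm $\|\nabla f\|_{L^p}$ and $W^{-1,p'}$ the dual norm. Up to equivalent norms, these spaces are $H^{1,p}$ and $H^{-1,p'}$.

We use two standard facts on complex interpolation; see \cite[Theorems 5.1.2 and 6.4.5]{BL}, and \cite[Chapter 3]{ST} for the periodic setting. Let $0<\eta<1$, $1<q_0,q_1<\infty$, $a=(1-\eta)a_0+\eta a_1$ and $\frac1q=\frac{1-\eta}{q_0}+\frac\eta{q_1}$. Then
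\begin{equation}\label{interp}
[H^{a_0,q_0},H^{a_1,q_1}]_\eta=H^{a,q},\qquad
\big[L^{q_0}(\Omega;H^{a_0,q_0}),L^{q_1}(\Omega;H^{a_1,q_1})\big]_\eta=L^q(\Omega;H^{a,q}).
\end{equation}
Given $s\in(0,1/2)$, to be fixed in Section \ref{subsec:mixing}, define $q\in(1,2)$ by
\begin{equation}\label{q}
\frac1q=\frac{1-s}2+\frac s{p'}=\frac{1+s}2-\frac sp ,
\end{equation}
and set
\[
\cH=L^2(\Omega;L^2),\quad \cV=L^p(\Omega;W^{1,p}),\quad \cV'=L^{p'}(\Omega;W^{-1,p'}),\quad \cX=L^q(\Omega;H^{-s,q}).
\]

\begin{lemma}\label{lem:interp}
We have $\|f\|_\cX\le\|f\|_\cH$, and there is $C=C(d,p,s)$ such that
\begin{align}
\|f\|_\cX&\le C\|f\|_\cH^{1-s}\|f\|_{\cV'}^s, && f\in\cH,\label{int1}\\
\|f\|_\cH^{1+s}&\le C\|f\|_\cX\|f\|_\cV^s, && f\in\cV.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
The first claim holds because $q<2$. By \eqref{interp}, $\|f\|_{H^{-s,q}}\le C\|f\|_{L^2}^{1-s}\|f\|_{W^{-1,p'}}^s$, and H\"older's inequality on $\Omega$ gives \eqref{int1}. The exponent conjugate to $q$ satisfies $\frac1{q'}=\frac{1-s}2+\frac sp$, so in the same way
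\[
\|f\|_\cH^2\le\|f\|_\cX\|f\|_{L^{q'}(\Omega;H^{s,q'})}\le C\|f\|_\cX\|f\|_\cH^{1-s}\|f\|_\cV^s .
\]
This is \eqref{int2}.
\end{proof}

Let $P_t$ be the solution semigroup of $\partial_tw=\Delta_pw$ on $L^2$. The next lemma is known (see \cite{BB} and \cite[Section 2]{ZWW}) and is needed only for Theorem \ref{thm:lower}.

\begin{lemma}\label{lem:rayleigh}
If $0\ne f\in W^{1,p}$ and $t\geq 0$, then $0\neq P_tf\in W^{1,p}$ and
\[
\Lambda(P_tf)\le\Lambda(f),\qquad \|P_tf\|_{L^2}^{2-p}\le\|f\|_{L^2}^{2-p}+(p-2)\,t\,\Lambda(f).
\]
\end{lemma}

\begin{proof}
The curve $w=P_tf$ is the $L^2$ gradient flow of the convex functional $\frac1p\|\nabla w\|_{L^p}^p$. By \cite[Theorem 3.6]{Brezis}, $D=\|\nabla w\|_{L^p}^p$ is absolutely continuous on bounded time intervals, with $D'=-p\|w'\|_{L^2}^2$. Let $a=\|w\|_{L^2}$. Then $D=-\<w',w\>=-aa'$, so $D'\le-pD^2/a^2$ as long as $a>0$. It follows that $(D/a^p)'\le0$ and $(a^{2-p})'=(p-2)D/a^p\le(p-2)\Lambda(f)$. The last bound prevents $a$ from reaching zero.
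\end{proof}

\section{The noise and a mild formulation along its flow}\label{sec:noise}

\subsection{Choice of noise}

We use the noise of \cite{Galeati,FGL,DLT}, written in real form. Split $\Z_0^d=\Z^d\setminus\{0\}$ into two halves $\Z^d_+$ and $-\Z^d_+$. Let $\Pi_k$ be the orthogonal projection onto $k^\perp$, let $a_{k,1},\dots,a_{k,d-1}$ be an orthonormal basis of $k^\perp$, and put $b=(d-1)/d$. Then
\[
W(t,x)=\sum_\alpha\xi_\alpha(x)B^\alpha_t,
\]
where the $B^\alpha$ are independent standard Brownian motions on $(\Omega,\F,(\F_t),\P)$ and $\xi_\alpha$ runs over the fields
\[
2\sqrt{\kappa/b}\;\theta_k\,a_{k,i}\cos(2\pi k\cdot x),\qquad 2\sqrt{\kappa/b}\;\theta_k\,a_{k,i}\sin(2\pi k\cdot x),\qquad k\in\Z^d_+,\ 1\le i\le d-1 .
\]
Lattice spheres are invariant under signed permutations of the coordinates. Therefore
\begin{equation}\label{isotropy}
\sum_{|k|=R}(\Pi_k-bI)=0\qquad\text{for every }R>0 .
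\end{equation}
From this and $a_{k,i}\cdot k=0$ we get, with $|D\xi_\alpha|$ the operator norm,
\begin{equation}\label{xi}
\begin{gathered}
\div\,\xi_\alpha=0,\qquad \xi_\alpha\cdot\nabla\xi_\alpha=0,\qquad (D\xi_\alpha)^2=0,\\
\sum_\alpha\xi_\alpha\otimes\xi_\alpha=2\kappa I,\qquad \sum_\alpha|D\xi_\alpha|^2=8\pi^2d\,\kappa\|\theta\|_{h^1}^2 .
\end{gathered}
\end{equation}
The It\^o form of \eqref{spde} is thus
\begin{equation}\label{ito}
du=(\Delta_pu+\kappa\Delta u)\,dt+\sum_\alpha\xi_\alpha\cdot\nabla u\,dB^\alpha .
\end{equation}
By \cite[Appendix A]{DLT}, which rests on \cite[Chapter 4]{LR}, equation \eqref{ito} has a unique variational solution. This is an adapted process, continuous in $L^2$ and belonging to $L^p(\Omega\times(0,T);W^{1,p})$ for all $T$. It satisfies \eqref{energy} $\P$-a.s.\ for all $t\geq0$, and it is a Markov process \cite[Section 4.3]{LR}.

Two reductions will be used. First, by Brownian scaling,
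\begin{equation}\label{scaling}
t\mapsto\kappa^{-1/(p-2)}u(t/\kappa)
\end{equation}
solves \eqref{ito} with intensity $1$. Second, $\theta$ can be approximated by its normalized truncations
\[
\theta^N_k=\theta_k\mathbf 1_{\{|k|\le N\}}\Big(\sum_{|l|\le N}\theta_l^2\Big)^{-1/2},
\]
defined for large $N$. They satisfy \eqref{H} and $\|\theta^N\|_{h^1}\le\|\theta\|_{h^1}$.

\begin{lemma}\label{lem:approx}
Let $u^N$ solve \eqref{ito} with coefficients $\theta^N$, and with the same datum and Brownian motions as $u$. Then $u^N(t)\to u(t)$ in $\cH$ for every $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{isotropy}, the corresponding fields satisfy $\sum_\alpha\xi_\alpha\otimes\xi^N_\alpha=2\kappa\<\theta,\theta^N\>_{\ell^2}I$. Hence
\[
\sum_\alpha\|\xi_\alpha\cdot\nabla u-\xi_\alpha^N\cdot\nabla u^N\|_{L^2}^2-2\kappa\|\nabla(u-u^N)\|_{L^2}^2=2\kappa\|\theta-\theta^N\|_{\ell^2}^2\<\nabla u,\nabla u^N\> .
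\]
It\^o's formula \cite[Theorem 4.2.5]{LR}, the monotonicity of $-\Delta_p$, H\"older's inequality and \eqref{energy} now give
\[
\E\|u(t)-u^N(t)\|_{L^2}^2\le2\kappa\|\theta-\theta^N\|_{\ell^2}^2\,t^{1-2/p}\|u_0\|_{L^2}^{4/p}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Mild formulation}

In this subsection $\theta$ has finite support. By \cite[Chapters 4 and 6]{Kunita}, the equation
\[
d\varphi_{r,t}(x)=-\sum_\alpha\xi_\alpha(\varphi_{r,t}(x))\circ dB_t^\alpha,\qquad\varphi_{r,r}(x)=x,
\]
generates a flow of smooth volume preserving diffeomorphisms, whose spatial derivatives are jointly continuous. The map $\varphi_{r,t}$ is independent of $\F_r$ and has the law of $\varphi_{0,t-r}$. For smooth $f$, the function
\[
w(t)=S_{r,t}f:=f\circ\varphi_{r,t}^{-1}
\]
solves $dw=\kappa\Delta w\,dt+\sum_\alpha\xi_\alpha\cdot\nabla w\,dB^\alpha$. The operator $S_{r,t}$ is an isometry of every Lebesgue space, and it acts on distributions by $\<S_{r,t}f,\chi\>=\<f,\chi\circ\varphi_{r,t}\>$. We abbreviate $\varphi_t=\varphi_{0,t}$ and $S_t=S_{0,t}$.

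\begin{lemma}\label{lem:flow}
Let $0\le r\le t$ and $x\in\T^d$, and let $J$ be either $D\varphi_{r,t}(x)$ or $D\varphi_{r,t}(x)^{-\top}$. Then $\E|J\zeta|^p\le e^{\Gamma\kappa(t-r)}|\zeta|^p$ for all $\zeta\in\R^d$. Consequently, for a deterministic function $f\in W^{1,p}$ and an $\F_r$-measurable vector field $F$,
\begin{equation}\label{flowbounds}
\E\|\nabla S_{r,t}f\|_{L^p}^p\le e^{\Gamma\kappa(t-r)}\|\nabla f\|_{L^p}^p,\qquad
\|S_{r,t}\,\div F\|_{\cV'}\le e^{\Gamma\kappa(t-r)/p}\|F\|_{L^{p'}(\Omega\times\T^d)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{xi}, the It\^o equations for $\varphi$, $D\varphi$ and $(D\varphi)^{-1}$ have no drift. Thus $Z=J\zeta$ solves $dZ=\sum_\alpha M_\alpha Z\,dB^\alpha$, where $M_\alpha=-D\xi_\alpha(\varphi)$ in the first case and $M_\alpha=D\xi_\alpha(\varphi)^\top$ in the second. The drift of $|Z|^p$ is at most $\frac{p(p-1)}2\sum_\alpha|M_\alpha|^2|Z|^p=\Gamma\kappa|Z|^p$, and Gronwall's lemma gives the first claim. Next,
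\[
(\nabla S_{r,t}f)\circ\varphi_{r,t}=(D\varphi_{r,t})^{-\top}\nabla f,\qquad
S_{r,t}\,\div F=\div\big((D\varphi_{r,t}\,F)\circ\varphi_{r,t}^{-1}\big).
\]
Since volume is preserved, \eqref{flowbounds} follows by integrating in $x$. For the second bound we condition on $\F_r$ and use $\|J\zeta\|_{L^{p'}(\Omega)}\le\|J\zeta\|_{L^p(\Omega)}$.
\end{proof}

\begin{proposition}\label{prop:mild}
$\P$-a.s., for all $t\ge0$ and all $\psi\in W^{1,p}$,
\begin{equation}\label{lagrange}
\<u(t),S_t\psi\>=\<u_0,\psi\>+\int_0^t\<\Delta_pu(\tau),S_\tau\psi\>\,d\tau .
\end{equation}
Consequently, for $0\le r\le t$,
\begin{equation}\label{mild}
u(t)=S_{r,t}u(r)+\int_r^tS_{\tau,t}\Delta_pu(\tau)\,d\tau\qquad\text{in }W^{-1,p'} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi$ be smooth. By \eqref{flowbounds}, $w=S_t\psi$ belongs to $L^p(\Omega\times(0,T);W^{1,p})$. Applying \cite[Theorem 4.2.5]{LR} to $\|u\pm w\|_{L^2}^2$, we find
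\begin{align*}
d\<u,w\>={}&\<\Delta_pu,w\>\,dt+\Big(\sum_\alpha\<\xi_\alpha\cdot\nabla u,\xi_\alpha\cdot\nabla w\>-2\kappa\<\nabla u,\nabla w\>\Big)dt\\
&+\sum_\alpha\big(\<\xi_\alpha\cdot\nabla u,w\>+\<u,\xi_\alpha\cdot\nabla w\>\big)\,dB^\alpha .
\end{align*}
Only the first term survives, by \eqref{xi}. Hence \eqref{lagrange} holds, outside one null set, for a countable dense set of $\psi$. For fixed $\omega$ the operators $S_\tau$ are bounded on $W^{1,p}$ locally uniformly in $\tau$, so it holds for all $\psi$. In particular we may take the random function $\psi=\chi\circ\varphi_t$ with $\chi\in W^{1,p}$, for which $S_\tau\psi=\chi\circ\varphi_{\tau,t}$. Subtracting the identities at times $t$ and $r$ gives \eqref{mild}.
\end{proof}

\subsection{Mixing without loss of derivatives}\label{subsec:mixing}

The following estimate is of the kind established in \cite{BFP} under abstract dynamical hypotheses. We need it for every $\theta$ in \eqref{H} and uniformly along truncations, so a direct proof is given in the appendix.

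\begin{proposition}\label{prop:mixing}
Let $\kappa=1$ and let $\theta$ satisfy \eqref{H}. There are $\sigma\in(0,1/2]$, $c>0$ and $N_0$ such that, for all $N\ge N_0$, the flow with coefficients $\theta^N$ satisfies
\[
\E\|S_tf\|_{H^{-\sigma}}^2\le2e^{-ct}\|f\|_{H^{-\sigma}}^2,\qquad f\in H^{-\sigma},\ t\ge0 .
\]
\end{proposition}

From now on $s=\sigma/2$. The letters $c,C,C_0,C_1,\dots$ denote positive constants depending only on $d$, $p$ and $\theta$, and never on $N$ or $u_0$. Those without an index may change from line to line.

\begin{lemma}\label{lem:mixingX}
In the setting of Proposition \ref{prop:mixing}, if $f\in\cH$ is $\F_r$-measurable and $t\geq r$, then
\[
\|S_{r,t}f\|_\cX\le C_0e^{-c_0(t-r)}\|f\|_\cX .
\]
\end{lemma}

\begin{proof}
Define $q_1\in(1,2)$ by $\frac1{q_1}=\frac12+s(1-\frac2p)$, so that $\frac1q=\frac12(\frac12+\frac1{q_1})$. The linear map $f\mapsto S_{r,t}f$ has norm at most $Ce^{-c(t-r)}$ from $H^{-2s}$ to $L^2(\Omega;H^{-2s})$, and norm one from $L^{q_1}$ to $L^{q_1}(\Omega;L^{q_1})$. Both bounds hold for complex $f$ as well. Interpolating by \eqref{interp} with $\eta=1/2$, we obtain
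\[
\E\|S_{r,t}f\|_{H^{-s,q}}^q\le\big(C_0e^{-c_0(t-r)}\big)^q\|f\|_{H^{-s,q}}^q
\]
for deterministic $f$. The general case follows by conditioning on $\F_r$.
\end{proof}

\section{Averaged exponential decay}\label{sec:average}

Until the last step of this section, $\kappa=1$ and the noise has coefficients $\theta^N$ with $N\ge N_0$. We follow three quantities:
\[
\cE(t)=\E\|u(t)\|_{L^2}^2,\qquad \cD(t)=\E\|\nabla u(t)\|_{L^p}^p,\qquad \cM(t)=\|u(t)\|_\cX .
\]
By \eqref{energy}, $\cE$ is absolutely continuous and $\cE'=-2\cD$ a.e. Theorem \ref{thm:average} will be deduced from the next estimate.

\begin{proposition}\label{prop:decay}
For all $0\le r\le t$,
\[
\cM(t)+\cE(t)^{1/q}\le Ce^{-c(t-r)}\big(\cM(r)+\cE(r)^{1/q}\big).
\]
\end{proposition}

Fix $T>0$ with $C_0e^{-c_0T}\le1/4$. We first show that the nonlinear term can undo mixing only by spending energy.

\begin{lemma}\label{lem:step}
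If $0\le r\le t\le r+2T$, then
\[
\cM(t)\le C_0e^{-c_0(t-r)}\cM(r)+C_1\,\cE(r)^{\frac{1-s}2}\big(\cE(r)-\cE(t)\big)^{\frac s{p'}} .
\]
\end{lemma}

\begin{proof}
Let $R=u(t)-S_{r,t}u(r)$. Since $S_{r,t}$ is an isometry of $L^2$, we have $\|R\|_\cH\le2\cE(r)^{1/2}$. The flux $|\nabla u(\tau)|^{p-2}\nabla u(\tau)$ is $\F_\tau$-measurable, and its norm in $L^{p'}(\Omega\times\T^d)$ is $\cD(\tau)^{1/p'}$. By \eqref{mild}, \eqref{flowbounds} and the inequalities of Minkowski and H\"older,
\[
\|R\|_{\cV'}\le e^{2\Gamma T/p}\int_r^t\cD(\tau)^{1/p'}d\tau\le C\big(\cE(r)-\cE(t)\big)^{1/p'} .
\]
Now apply \eqref{int1} to $R$ and Lemma \ref{lem:mixingX} to $u(r)$.
\end{proof}

Given $r\ge0$, set $t_n=r+2nT$, $\cE_n=\cE(t_n)$ and $\cM_n=\cM(t_n)$. When $\cE_n>0$, let
\[
\delta_n=1-\cE_{n+1}/\cE_n\in[0,1]
\]
be the fraction of energy lost on $[t_n,t_{n+1}]$. Lemma \ref{lem:step} and the first expression for $1/q$ in \eqref{q} give
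\begin{equation}\label{rec1}
\cM(t)\le\tfrac14\cM_n+C_1\delta_n^{s/p'}\cE_n^{1/q},\qquad t\in[t_n+T,t_{n+1}] .
\end{equation}
The second lemma says that a solution which dissipates little cannot be well mixed.

\begin{lemma}\label{lem:reverse}
If $\cE_n>0$, then $(1-\delta_n)\,\cE_n^{1/q}\le C_2\,\delta_n^{s/p}\big(\cM_n+\cE_n^{1/q}\big)$.
\end{lemma}

\begin{proof}
Since $2\int_{t_n}^{t_{n+1}}\cD\,d\tau=\delta_n\cE_n$, there is $t\in[t_n+T,t_{n+1}]$ with $u(t)\in\cV$ and $\cD(t)\le\delta_n\cE_n/(2T)$. By the monotonicity of $\cE$ and \eqref{int2},
\[
(1-\delta_n)\,\cE_n^{\frac{1+s}2}\le\cE_{n+1}^{\frac{1+s}2}\le\cE(t)^{\frac{1+s}2}\le C\cM(t)\,(\delta_n\cE_n)^{\frac sp}.
\]
Divide by $\cE_n^{s/p}$, use the second expression for $1/q$ in \eqref{q}, and bound $\cM(t)$ by \eqref{rec1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Choose $\delta\in(0,1/2]$ such that $C_1\delta^{s/p'}\le1/4$ and $C_2\delta^{s/p}\le1/4$. Put
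\[
A=4C_1/\delta,\qquad \Phi_n=\cM_n+A\,\cE_n^{1/q}.
\]
We show that $\Phi_{n+1}\le(1-c)\Phi_n$. If $\cE_n=0$, both sides vanish. Otherwise there are two cases.

\emph{Case 1: $\delta_n>\delta$.} Since $1/q>1/2$, we have $\cE_{n+1}^{1/q}\le(1-\delta/2)\,\cE_n^{1/q}$. By \eqref{rec1} and $C_1=A\delta/4$,
\[
\Phi_{n+1}\le\tfrac14\cM_n+\big(C_1+A(1-\delta/2)\big)\cE_n^{1/q}\le(1-\delta/4)\,\Phi_n .
\]

\emph{Case 2: $\delta_n\le\delta$.} Lemma \ref{lem:reverse} gives $\frac12\cE_n^{1/q}\le\frac14(\cM_n+\cE_n^{1/q})$, that is, $\cE_n^{1/q}\le\cM_n$. Thus $\Phi_n\le(1+A)\cM_n$, and \eqref{rec1} yields $\cM_{n+1}\le\cM_n/2$. As $\cE_{n+1}\le\cE_n$,
\[
\Phi_{n+1}\le\Phi_n-\tfrac12\cM_n\le\Big(1-\frac1{2(1+A)}\Big)\Phi_n .
\]

Hence $\Phi_n\le e^{-cn}\Phi_0$. For $t\in[t_n,t_{n+1}]$, Lemma \ref{lem:step} gives $\cM(t)+\cE(t)^{1/q}\le C\Phi_n$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
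Put $a=\cE^{1/2}$ and $z=a^{2-p}$. For $\kappa=1$ and $u_0\ne0$, inequality \eqref{main} reads
\begin{equation}\label{goal}
z(t)-z(0)\ge e^{\gamma t}-1 .
\end{equation}
We may assume $a(t)>0$. Almost everywhere on $[0,t]$, the inequalities of Poincar\'e and Jensen and \eqref{int2} give
\begin{equation}\label{zprime}
z'=(p-2)\frac{\cD}{a^p}\ge\max\Big\{p-2,\ c\Big(\frac a{\cM}\Big)^{p/s}\Big\}.
\end{equation}
Suppose $t\ge1$. Then $z(1)\geq p-2$, so $a(1)\le C$ whatever the datum. Since $\cM(1)\le a(1)$ and $2/q>1$, Proposition \ref{prop:decay} gives
\begin{equation}\label{after1}
\cM(\tau)+a(\tau)^{2/q}\le Ce^{-c(\tau-1)}a(1),\qquad\tau\ge1 .
\end{equation}
If $z(t)>2z(1)$, then $z(t)-z(1)\ge z(t)/2\ge ce^{c(t-1)}$ by \eqref{after1}. If $z(t)\le2z(1)$, then $a(\tau)\ge2^{-1/(p-2)}a(1)$ on $[1,t]$, and \eqref{zprime}, \eqref{after1} give $z'(\tau)\ge ce^{c(\tau-1)}$ there. In both cases $z(t)-z(1)\ge c(e^{c(t-1)}-1)$.

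Using also $z'\ge p-2$ before time $1$, we obtain, for every $t\ge0$,
\[
z(t)-z(0)\ge(p-2)\min\{t,1\}+c\big(e^{c(t-1)_+}-1\big)\ge c'(e^{ct}-1)
\]
with some $c'=c'(c,p)\in(0,1]$. By convexity, $c'(e^{ct}-1)\ge e^{cc't}-1$. This proves \eqref{goal} with $\gamma=cc'$.

The constant $\gamma$ does not depend on $N$, so Lemma \ref{lem:approx} gives \eqref{main} for $\theta$ itself and $\kappa=1$. The scaling \eqref{scaling} replaces $z(t)$ by $\kappa z(t/\kappa)$, and so gives \eqref{main} for every $\kappa>0$.
\end{proof}

\section{Almost sure exponential decay}\label{sec:pathwise}

Since the averaged decay is exponential and the energy is monotone along each path, no change of the noise is needed to pass to a pathwise bound.

\begin{proof}[Proof of Theorem \ref{thm:pathwise}]
By \eqref{scaling} we may take $\kappa=1$. Define
\[
K=\sup_{n\ge1}e^{\lambda(n+1)}\|u(n)\|_{L^2}.
\]
By \eqref{energy}, $\|u(t)\|_{L^2}\le Ke^{-\lambda t}$ for all $t\ge1$. By \eqref{algebraic}, $\|u(n)\|_{L^2}\le R_0:=(p-2)^{-1/(p-2)}$ for $n\ge1$. Theorem \ref{thm:average} therefore gives
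\[
\E K^m\le R_0^{m-2}\sum_{n\ge1}e^{m\lambda(n+1)}\,\E\|u(n)\|_{L^2}^2\le R_0^{m-2}\sum_{n\ge1}\frac{e^{m\lambda(n+1)}}{(e^{\gamma n}-1)^{2/(p-2)}} .
\]
The series converges because $m\lambda<2\gamma/(p-2)$.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm:pathwise} contains the pathwise estimate of \cite[Theorem 1.2]{DLT}. Given $\mu>0$, put $\beta=\mu/(\lambda\kappa)$ and use $e^{-y}\le C_\beta y^{-\beta}$. For $t\ge1/\kappa$ this gives
\[
\exp\big(-\|u(t)\|_{L^2}^{2-p}\big)\le C_\beta\,\kappa^\beta K^{(p-2)\beta}\,e^{-(p-2)\mu t},
\]
while times $t\le1/\kappa$ are covered by monotonicity. The random factor has a finite moment of any prescribed order once $\kappa$ is large.
\end{remark}

\section{Optimality of the exponential rate}\label{sec:lower}

We approximate $u$ by letting diffusion and transport act in turn. Diffusion does not increase $\Lambda$, and transport increases its mean at a bounded exponential rate.

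\begin{lemma}\label{lem:splitting}
Let $\theta$ have finite support, $u_0\in W^{1,p}$ and $t>0$. For $n\geq1$ put $h=t/n$ and define
\[
f^n_0=u_0,\qquad f^n_{j+1}=S_{jh,(j+1)h}\,P_hf^n_j,\quad 0\le j<n .
\]
Then $f^n_n\to u(t)$ in $L^2$, $\P$-a.s.
\end{lemma}

\begin{proof}
Fix $\omega$ outside a null set. Let
\[
G(\tau,x)=D\varphi_\tau(x)^{-\top},\qquad \mathcal A(\tau,x,\zeta)=|G\zeta|^{p-2}G^\top G\zeta .
\]
The map $\zeta\mapsto \mathcal A(\tau,x,\zeta)$ is monotone, being the gradient of $|G\zeta|^p/p$. By \eqref{lagrange} and a change of variables, $v(\tau)=u(\tau)\circ\varphi_\tau$ solves $\partial_\tau v=\div\,\mathcal A(\tau,x,\nabla v)$.

For $\tau\in[jh,(j+1)h]$ set $v_n(\tau)=(P_{\tau-jh}f_j^n)\circ\varphi_{jh}$. By the flow property, these definitions agree at the endpoints. Moreover $v_n(0)=u_0$, and $\partial_\tau v_n=\div\,\mathcal A(jh,x,\nabla v_n)$ on the $j$-th interval.

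The matrices $G$ and $G^{-1}$ are continuous on $[0,t]\times\T^d$. The energy identities therefore bound $v$ and $v_n$ in $L^p(0,t;W^{1,p})$ uniformly in $n$. By uniform continuity, there are numbers $\varepsilon_n\to0$ such that
\[
|\mathcal A(\tau,x,\zeta)-\mathcal A(jh,x,\zeta)|\le\varepsilon_n|\zeta|^{p-1},\qquad\tau\in[jh,(j+1)h].
\]
Testing the difference of the two equations with $v-v_n$ and using monotonicity, we get
\[
\tfrac12\|v(t)-v_n(t)\|_{L^2}^2\le\varepsilon_n\int_0^t\|\nabla v\|_{L^p}^{p-1}\|\nabla(v-v_n)\|_{L^p}\,d\tau\longrightarrow0 .
\]
Finally, $\|v(t)-v_n(t)\|_{L^2}=\|u(t)-f_n^n\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $0\ne u_0\in W^{1,p}$, and suppose first that $\theta$ has finite support. Each $f_j^n$ is a nonzero $\F_{jh}$-measurable element of $W^{1,p}$. Transport preserves the $L^2$ norm. Hence, by conditioning on $\F_{jh}$, \eqref{flowbounds} and Lemma \ref{lem:rayleigh},
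\[
\E\Lambda(f^n_{j+1})\le e^{\Gamma\kappa h}\,\E\Lambda(P_hf_j^n)\le e^{\Gamma\kappa h}\,\E\Lambda(f_j^n).
\]
Lemma \ref{lem:rayleigh} also gives $\|f^n_{j+1}\|_{L^2}^{2-p}\le\|f^n_j\|_{L^2}^{2-p}+(p-2)h\Lambda(f^n_j)$. Summing over $j$,
\[
\E\|f_n^n\|_{L^2}^{2-p}\le\|u_0\|_{L^2}^{2-p}+(p-2)\Lambda(u_0)\sum_{j<n}he^{\Gamma\kappa jh}.
\]
The last sum is at most $(e^{\Gamma\kappa t}-1)/(\Gamma\kappa)$, so Lemma \ref{lem:splitting} and Fatou's lemma prove \eqref{lower}. For general $\theta$, apply this to $\theta^N$ and recall that $\|\theta^N\|_{h^1}\le\|\theta\|_{h^1}$. Then use Lemma \ref{lem:approx} and Fatou's lemma along an almost surely convergent subsequence.

By \eqref{lower}, the series $\sum_{n\geq 1}n^{-2}e^{-\Gamma\kappa n}\|u(n)\|_{L^2}^{2-p}$ has finite mean, so its terms are $\P$-a.s.\ bounded. Together with the monotonicity of $\|u(t)\|_{L^2}$, this gives the lower bound in \eqref{rates} for data in $W^{1,p}$.

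Now let $0\ne u_0\in L^2$. By \eqref{energy} there are deterministic times $r_i\downarrow0$ with $u(r_i)\in W^{1,p}$ $\P$-a.s. By the Markov property, the lower bound holds $\P$-a.s.\ on each event $\{u(r_i)\ne0\}$. The union of these events has full probability, because $u$ is continuous in $L^2$. The upper bound in \eqref{rates} follows from Theorem \ref{thm:pathwise} with $m=2$ and $\lambda\uparrow\gamma/(p-2)$.
\end{proof}

\appendix

\section{Negative regularity mixing for the transport noise}

We prove Proposition \ref{prop:mixing} by working with the energy spectrum, following \cite{Galeati,LTZ}. For a function $U$ on $\Z_0^d$, let
\[
\cL_NU(l)=\sum_{|k|\le N}\theta_k^2\,|\Pi_kl|^2\big(U(l+k)-U(l)\big).
\]
Terms with $\Pi_kl=0$, which include the term with $l+k=0$, are omitted here and below. We look for a weight equal to a power of $|l|$ times an angular factor. It is an explicit discrete counterpart of the symbol used in \cite{BFP}.

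\begin{lemma}\label{lem:weight}
Let $\theta$ satisfy \eqref{H}. There are $\sigma\in(0,1/2]$, $c>0$, $N_0$ and a function $U$ such that, for all $l\in\Z_0^d$ and $N\ge N_0$,
\[
\tfrac12|l|^{-2\sigma}\le U(l)\le|l|^{-2\sigma},\qquad \cL_NU(l)\le-c\,U(l).
\]
\end{lemma}

\begin{proof}
Fix $k_0$ with $\theta_{k_0}\ne0$, and let $N\ge|k_0|$. Recall that $b=(d-1)/d\in[1/2,1)$. On $\R^d\setminus\{0\}$ define
\[
x_k(l)=\frac{|\Pi_kl|^2}{|l|^2}\in[0,1],\qquad V_0(l)=\log|l|^2,\qquad g(l)=\big(x_{k_0}(l)-b\big)^2\in[0,1].
\]

\emph{Step 1: the logarithm.} With $\rho=|k|^2/|l|^2$ we have
\[
|l+k|^2|l-k|^2=|l|^4\big((1-\rho)^2+4\rho\,x_k(l)\big).
\]
Pairing $k$ with $-k$ gives
\[
\cL_NV_0(l)=\frac{|l|^2}2\sum_{|k|\le N}\theta_k^2\,h_\rho(x_k(l)),\qquad h_\rho(x)=x\log\big((1-\rho)^2+4\rho x\big),\quad h_\rho(0)=0.
\]
The function $h_\rho$ is continuous on $[0,1]$, and on $(0,1]$
\[
h_\rho''(x)\ge\frac{4\rho}{(1-\rho)^2+4\rho x}\ge\frac{4\rho}{(1+\rho)^2}.
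\]
Also $h_\rho(b)\ge b\log(1+\rho^2)$, because $b\ge1/2$. Therefore
\[
h_\rho(x)\ge b\log(1+\rho^2)+h_\rho'(b)(x-b)+\frac{2\rho}{(1+\rho)^2}(x-b)^2 .
\]
By \eqref{isotropy}, the linear term sums to zero over each sphere $|k|=R$. The other terms are nonnegative, and we keep only those with $k=k_0$. For this $k$ we have $|l|^{-2}\le\rho\le|k_0|^2$, so
\begin{equation}\label{A1}
\cL_NV_0(l)\ge c_1\big(|l|^{-2}+g(l)\big).
\end{equation}

\emph{Step 2: an angular correction.} The function $g$ is smooth and homogeneous of degree zero. It satisfies
\[
|\Pi_kl|^2\,|g(l+k)+g(l-k)-2g(l)|\le C|k|^2,
\]
by Taylor's formula when $|k|\le|l|/2$ and by boundedness otherwise. Pairing $k$ with $-k$ and using \eqref{H}, we get $|\cL_Ng|\le C_3$. The same bound makes the tail of the sum over $k$ uniformly small. Taylor's formula for each fixed $k$ then shows that $\cL_Ng(l)-Q(l/|l|)\to0$ as $\min\{N,|l|\}\to\infty$, where
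\[
Q(e)=\frac12\sum_k\theta_k^2\,x_k(e)\,(k\cdot\nabla)^2g(e)
\]
is continuous on the unit sphere.

Suppose $|e|=1$ and $g(e)=0$. Then $(k\cdot\nabla)^2g(e)=2\big(k\cdot\nabla x_{k_0}(e)\big)^2\ge0$ for every $k$. Moreover $x_{k_0}(e)=b\in(0,1)$, so $k_0\cdot e\ne0$ and
\[
k_0\cdot\nabla x_{k_0}(e)=-2b\,k_0\cdot e\ne0 .
\]
Thus $Q(e)>0$. By compactness of the sphere, there are $\eta>0$ and $N_0\geq|k_0|$ such that
\[
\cL_Ng(l)\ge\eta\qquad\text{whenever } N\ge N_0\text{ and }|l|^{-2}+g(l)\le\eta .
\]
Choose $\varepsilon\in(0,1]$ with $\varepsilon C_3\le c_1\eta/2$, and put $V=V_0+\varepsilon g$. Treating separately the cases $|l|^{-2}+g(l)\le\eta$ and $|l|^{-2}+g(l)>\eta$, we obtain from \eqref{A1}
\begin{equation}\label{A2}
\cL_NV(l)\ge c_2:=\min\{\varepsilon\eta,\ c_1\eta/2\},\qquad l\in\Z_0^d,\ N\ge N_0 .
\end{equation}

\emph{Step 3: exponentiation.} Write $y=V(l+k)-V(l)$. We claim that
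\begin{equation}\label{A3}
|\Pi_kl|^2\,y^2e^{|y|/2}\le C|k|^2 .
\end{equation}
If $|k|\le|l|/2$, this follows from $|y|\le C|k|/|l|$. Otherwise, let $r_-$ and $r_+$ be the smaller and the larger of $|l|$ and $|l+k|$. Then $r_+\le3|k|$, and $|\Pi_kl|=|\Pi_k(l+k)|\le r_-$. Since $y^2e^{|y|/2}\le Ce^{|y|}\le Cr_+^2/r_-^2$, the claim follows.

Let $U=e^{-\sigma V}$ with $0<\sigma\le1/2$. As $0\le\varepsilon g\le1$, the two-sided bound on $U$ holds. From $e^{-\sigma y}-1\le-\sigma y+\frac12\sigma^2y^2e^{|y|/2}$, \eqref{A2} and \eqref{A3},
\[
\cL_NU\le\big(-c_2\sigma+C\sigma^2\|\theta\|_{h^1}^2\big)U .
\]
It remains to take $\sigma$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixing}]
By density we may take $f$ smooth. Let $Y_l(t)=\E|\widehat{S_tf}(l)|^2$. It\^o's formula for the Fourier coefficients gives the closed system (see \cite{Galeati} or \cite[Section 2.3]{LTZ})
\[
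Y_l'=\frac{8\pi^2}b\sum_k(\theta_k^N)^2|\Pi_kl|^2\,(Y_{l+k}-Y_l)=A_N\,\cL_NY(l),\qquad A_N=\frac{8\pi^2}{b\sum_{|k|\le N}\theta_k^2}\ge1 .
\]
The operator $\cL_N$ is symmetric, because $\Pi_k(l+k)=\Pi_kl$ and $\theta_{-k}=\theta_k$. By \eqref{flowbounds}, $\sum_l|l|^2Y_l(t)$ is locally bounded in $t$, and $U$ is bounded. We may therefore sum the integrated system against $U$ and rearrange. For a.e.\ $t$ this gives
\[
\frac d{dt}\sum_lU(l)Y_l=A_N\sum_l\cL_NU(l)\,Y_l\le-c\sum_lU(l)Y_l .
\]
Gronwall's lemma and the two-sided bound on $U$ complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} A. Agresti, W. Cooperman, P. Flynn, Stability of negative-regularity mixing and applications to stochastic fluids. arXiv:2611.03519.

\bibitem{BBPS} J. Bedrossian, A. Blumenthal, S. Punshon-Smith, Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes. \emph{Probab. Theory Related Fields} 179 (2021).

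\bibitem{BFP} J. Bedrossian, P. Flynn, S. Punshon-Smith, Negative regularity mixing for random volume preserving diffeomorphisms. arXiv:2410.19251.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{BB} L. Bungert, M. Burger, Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type. arXiv:1906.09856.

\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow. \emph{Ann. of Math.} 168 (2008).

\bibitem{CZDE} M. Coti Zelati, M. G. Delgadino, T. M. Elgindi, On the relation between enhanced dissipation timescales and mixing rates. \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{CZDG} M. Coti Zelati, T. D. Drivas, R. S. Gvalani, Mixing by statistically self-similar Gaussian random fields. \emph{J. Stat. Phys.} 191 (2024).

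\bibitem{DD} J. DeWitt, D. Dolgopyat, Conservative coexpanding on average diffeomorphisms. arXiv:2503.06855.

\bibitem{DLT} Z. Dong, D. Luo, B. Tang, Dissipation enhancement by transport noise for stochastic $p$-Laplace equations. arXiv:2206.01376.

\bibitem{FHX} Y. Feng, B. Hu, X. Xu, Dissipation enhancement for a degenerated parabolic equation. arXiv:2104.12578.

\bibitem{FI} Y. Feng, G. Iyer, Dissipation enhancement by mixing. \emph{Nonlinearity} 32 (2019).

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations} 394 (2024).

\bibitem{Galeati} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).

\bibitem{GY} B. Gess, I. Yaroslavtsev, Stabilization by transport noise and enhanced dissipation in the Kraichnan model. arXiv:2104.03949.

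\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise. arXiv:2402.07484.

\bibitem{ST} H.-J. Schmeisser, H. Triebel, \emph{Topics in Fourier Analysis and Function Spaces}. Wiley, 1987.

\bibitem{Stacy} D. Stacy, Lyapunov exponents for passive scalars in white-in-time flows. arXiv:2609.26588.

\bibitem{ZWW} J. Zhang, J. Wu, S. Wu, Enhanced dissipation by transport noise for stochastic $p(x)$-Laplace equations. arXiv:2610.21242.

\end{thebibliography}

\end{document}
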